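\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\BX}{{\bf X}}
\newcommand{\BY}{{\bf Y}}
\newcommand{\BZ}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Supremum location at almost all scales]{The supremum location of a mixing Gaussian field is uniform at almost all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stationary Gaussian field, supremum location, Berman's condition, mixing, logarithmic density}

\begin{abstract}
If the covariance of a continuous stationary Gaussian field tends to zero, then the location of its supremum in a growing window is asymptotically uniform, outside a set of scales of logarithmic density zero. This requires no rate of decay and no regularity of the covariance, and it remains true when any independent bounded stationary field is added. We bound the number of exceptional scales in terms of the covariance. Examples show that these scales do occur, that the bound is attained for slowly decaying covariances, and that ergodicity cannot replace mixing.
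\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\BX=(X(t),\,t\in\bbr^d)$ be a continuous stationary random field. Stationarity does not force the location of its supremum over a compact set to be uniformly distributed. For $d=1$, \cite{ss2012,ss2013} determined which laws can arise within a broad class of processes. They also proved that the law becomes uniform on long intervals when the large values of the process are strongly mixing and the atoms of the supremum are asymptotically negligible. This raises the question of how much asymptotic independence uniformity really needs.

For Gaussian processes the classical sufficient condition is that of \cite{berman}: the covariance $r$ satisfies $r(t)\log t\to0$. Together with regularity of $r$ at the origin it gives Poisson limits for the high peaks, and hence uniformity; see \cite{llr1983}, and \cite{llr1978} for an averaged form of the condition. For slower decay, limit theorems for the value of the supremum were obtained by \cite{my}, \cite{mccormick} and \cite{lm}, who require $r$ to be close to constant over long ranges. If one only knows that $r(t)\to0$, the first order of the supremum is known \citep{pickands}, and its location is unlikely to fall into a prescribed box of polynomially smaller size \citep{lm}. We know of no earlier limit law for the location in this generality.

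In this paper we prove that $r(t)\to0$ alone gives uniformity at almost all scales, in every dimension, with locally uniform convergence of the densities. At the same scales, the suprema over disjoint windows behave like independent Gumbel variables, up to a common shift. The result survives the addition of an independent bounded stationary field, so it covers non-Gaussian fields that are not even ergodic. It also gives a meaning to Berman's quantity $r(T)\log T$ when that quantity is large: roughly, it bounds the number of dyadic scales up to $T$ at which uniformity fails. Section \ref{sec:prelim} contains the assumptions and the facts we quote. The main theorem is proved in Section \ref{sec:main}, and its sharpness is the subject of Section \ref{sec:sharp}.

The proof does not pass through a Poisson limit. We push the highest peak down by a random amount. Given the resulting path, the position of the moved peak is approximately a sample from an explicit stationary random measure, and a telescoping argument shows that this measure is nearly flat at most scales. The telescoping is in the spirit of the entropy decrement argument of \cite{tao}. A relation between the location of the maximum and a Gibbs measure is familiar for logarithmically correlated fields \citep{flr,bl}. The weight that we use to count each peak once is borrowed from \cite{dy}.

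\section{Preliminaries}\label{sec:prelim}

We write $|t|$ for the supremum norm on $\bbr^d$ and $B(t,a)$ for the closed ball in this norm. For a set $A$, its volume is $|A|$ and its closed $1$-neighborhood is $A^+$. A {\it window} is a compact set of positive volume whose boundary has volume zero. The logarithmic measure of $\cE\subset[1,\infty)$ is $\ell(\cE)=\int_\cE dT/T$, and $\cE$ has {\it logarithmic density zero} if $\ell(\cE\cap[1,T])=o(\log T)$.

Throughout, $\BX=\BZ+\BY$, where $\BZ$ and $\BY$ are independent stationary fields with continuous paths, and $\BZ$ is centered Gaussian with covariance $r$, $r(0)=1$. Put
$$
\rho(a)=\sup_{|t|\ge a}|r(t)|,\qquad b(T)=1+\Bigl(E\sup_{t\in[0,T]^d}Y(t)^2\Bigr)^{1/2}.
$$

\medskip\noindent
{\bf Assumption} M: \ $r(t)\to0$ as $|t|\to\infty$.

\medskip
This says that $\BZ$ is mixing in the sense of ergodic theory. It holds whenever $\BZ$ has a spectral density. It implies that $\rho(a)<1$ for $a>0$, since $|r(t)|=1$ would give $|r(kt)|=1$ for all integers $k$.

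\medskip\noindent
{\bf Assumption} S: \ $b(T)=o(\sqrt{\log T})$ as $T\to\infty$.

\medskip
The main case is $\BY=0$. Every bounded $\BY$ is allowed, including the processes with non-uniform supremum location constructed by \cite{ss2012}.

For a compact $D$ let $M(D)=\max_DX$, and let $\tau(D)$ be the lexicographically first point of $D$ where this value is attained. By stationarity, $\tau(D+v)$ has the law of $\tau(D)+v$. Clearly,
\begin{equation}\label{e:mono}
P(\tau(D)\in A)\le P(\tau(D_0)\in A)\quad\text{if }A\subset D_0\subset D.
\end{equation}

We use four standard Gaussian facts; see \cite{at} for the first three.

{\it Borell--TIS inequality.} If $W$ is a bounded separable centered Gaussian process with variances at most $\sigma^2$, then $E\sup W<\infty$ and $P(\sup W>E\sup W+\sigma u)\le e^{-u^2/2}$ for $u\ge0$.

{\it Slepian's inequality.} Increasing the covariances of a centered Gaussian vector, with the variances fixed, makes its maximum stochastically smaller.

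{\it Sudakov's inequality.} If a centered Gaussian vector $(W_1,\dots,W_N)$ has $E(W_i-W_j)^2\ge a^2$ for $i\ne j$, then $a\sqrt{\log N}\le C\,E\max_iW_i$, with $C$ universal.

{\it Cameron--Martin formula.} With $r_t=r(\cdot-t)$, for $a\in\bbr$ and measurable $F\ge0$,
\begin{equation}\label{e:CM}
EF(\BZ-ar_t)=E\bigl[F(\BZ)\,e^{-aZ(t)-a^2/2}\bigr].
\end{equation}

\section{Fields satisfying Assumptions M and S}\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{t:main}
Let $\BX=\BZ+\BY$ satisfy Assumptions M and S. For every window $D$, the law of $\tau(TD)/T$ has a density $f_{D,T}$ in the interior of $D$, and the following hold.

(a) For every compact $D'$ in the interior of $D$ and every $\eta>0$ there is $C<\infty$ such that, for all $T\ge2$,
\begin{multline}\label{e:count}
\ell\Bigl(\Bigl\{S\in[1,T]:\ \esssup_{D'}\bigl|f_{D,S}-|D|^{-1}\bigr|>\eta\Bigr\}\Bigr)\\
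\le C\Bigl(\int_1^T\rho(s)\,\frac{ds}s+b(T)\sqrt{\log T}\Bigr).
\end{multline}

(b) There is a set $\cE$ of logarithmic density zero such that, for all $D$ and $D'$ as above,
$$
\lim_{T\to\infty,\ T\notin\cE}\ \esssup_{D'}\bigl|f_{D,T}-|D|^{-1}\bigr|=0.
$$
In particular, outside $\cE$ the law of $\tau(TD)/T$ converges in total variation to the uniform law on $D$.

(c) For disjoint windows $D_1,\dots,D_k$, as $T\to\infty$ outside the same set $\cE$,
$$
\sqrt{2d\log T}\,\bigl(M(TD_i)-M(TD_1)\bigr)_{i\le k}\Rightarrow\Bigl(G_i-G_1+\log\frac{|D_i|}{|D_1|}\Bigr)_{i\le k},
$$
where $G_1,\dots,G_k$ are independent standard Gumbel variables.
\end{theorem}

\begin{proof}
Fix a large integer $n$ and put $\vep=1/n$. We consider the scales $e^K\le T\le e^{2K}$ for a large real $K$. Let $c=(1-\rho(1/4))/8$, so that
\begin{equation}\label{e:c}
1-r(t)\ge8c\quad\text{for }|t|\ge1/4.
\end{equation}
Set
\begin{gather*}
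R=e^{cK},\qquad\gamma=\sqrt K,\qquad\delta=\rho(R)+\frac{b(e^{2K})}{\vep\gamma},\qquad\theta=\frac\delta{\vep^2},\\
\beta=\sqrt{2d\log T},\qquad\Delta=\delta\beta,\qquad\Lambda=[-3,T+3]^d.
\end{gather*}
Then $\delta,\theta\to0$ as $K\to\infty$, while $\delta\ge1/\gamma$, $\gamma\le\beta\le2\sqrt d\,\gamma$ and $\Delta\ge b(T)/\vep\ge1$. In Steps 1--4, constants $C$ and the constants in $O(\cdot)$ depend only on $d$ and $r$. Assertions are made for $K$ above a threshold that may also depend on $n$ and on the function $b$.

For a continuous function $x$ define
$$
x^*(t)=\max_{B(t,1/2)}x,\qquad w_x(t)=\frac{e^{\gamma x(t)}}{\int_{B(t,1)}e^{\gamma x(s)}\,ds},\qquad\xi_x(dt)=w_x(t)\,e^{H(x^*(t))}\,dt,
$$
where $H(u)=(1+\theta)u_+^2/2$. The integral of $w_x$ over a cube of side $1$ is at most $1$. The random measure $\xi_X$ is stationary and does not depend on $T$.

\medskip
{\bf Step 1.} {\it The measure $\xi_X$ is flat at most scales.} Divide $[0,T]^d$ into $n^d$ equal cubes $Q$, called cells, and let $p_Q=n^d\xi_X(Q)/\xi_X([0,T]^d)$. Let $\cE_{K,n}$ be the set of $T\in[e^K,e^{2K}]$ for which $P(\max_Q|p_Q-1|>\vep)>\vep$. We claim that
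\begin{equation}\label{e:flat}
\ell(\cE_{K,n})\le C\vep^{-3}(\log n)\,\theta K.
\end{equation}

For $1\le T\le e^{2K}$ put $\Psi(T)=E\log\bigl(T^{-d}\xi_X([0,T]^d)\bigr)$. By Jensen's inequality and stationarity,
$$
\Psi(T)\ge E\log w_X(0)\ge-C\gamma b(1)\ge-C\theta K.
$$
For an upper bound, cover $[0,T]^d$ by at most $(2T)^d$ unit lattice cubes $q$. Let $m=E\max_{q^+}Z$, $V_q=(\max_{q^+}Z-m)_+$ and $V=m+\max_\Lambda|Y|$. Then $EV^2\le Cb(T)^2\le C\theta^2K$, and $Ee^{(1-\theta)V_q^2/2}\le1/\theta$ by the Borell--TIS inequality. Since $(V_q+V)^2\le(1+\theta)V_q^2+(1+1/\theta)V^2$,
$$
\log\xi_X([0,T]^d)\le\log\sum_qe^{H(V_q+V)}\le\frac{2V^2}\theta+\frac{(1+\theta)^2}{1-\theta}\log\sum_qe^{(1-\theta)V_q^2/2}.
$$
The right side has mean at most $C\theta K+(1+C\theta)\log((2T)^d/\theta)$. Hence $|\Psi(T)|\le C\theta K$.

Let $\phi(p)=p-1-\log p\ge0$. The $p_Q$ have average $1$, so by stationarity
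$$
\Psi(T)-\Psi(T/n)=n^{-d}\sum_QE\phi(p_Q).
$$
This is nonnegative. On $\cE_{K,n}$ it is at least $n^{-d}\vep^3/4$. Its integral over $[e^K,e^{2K}]$ with respect to $dT/T$ telescopes and is at most $C\theta K\log n$. This proves \eqref{e:flat} with the constant $C$ there, and only there, replaced by $Cn^d$. We will use it in the form
\begin{equation}\label{e:flat2}
\ell(\cE_{K,n})\le C_n\bigl(K\rho(e^{cK})+b(e^{2K})\sqrt K\bigr),
\end{equation}
with $C_n$ depending on $n$, $d$ and $r$.

\medskip
{\bf Step 2.} {\it The geometry of high points.} In Steps 2--4, $D\subset[0,T]^d$ is any compact set containing a cube of side $T/K$. Let $U=\{u:1-r(u)\le\delta\}$, which lies in $B(0,1/4)$ by \eqref{e:c}. Let $\cG(L)$ be the set of continuous $x$ such that, for $s,t\in\Lambda$,
\begin{align}
&x(s)+x(t)\le2\beta-c\beta(1-r(s-t))+L\Delta&&\text{if }|s-t|\le2R,\label{e:G1}\\
&2x(s)-x(t)\le\beta+L\Delta&&\text{if }s-t\in U,\label{e:G2}\\
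&\max_Dx\ge\beta-L\Delta.\label{e:G3}
\end{align}
Such an $x$ is at most $\beta+L\Delta$ on $\Lambda$. Changing it by at most $\Delta$ on $\Lambda$ gives an element of $\cG(L+3)$. We show that there is $L_0$, depending only on $d$ and $r$, such that
\begin{equation}\label{e:good}
P(\BZ\in\cG(L_0))\to1\quad\text{as }K\to\infty,\text{ uniformly in }T\text{ and }D.
\end{equation}

For \eqref{e:G1} and \eqref{e:G2} we apply the Borell--TIS inequality on each product of two unit cubes and take a union bound. The standard deviation of $Z(s)+Z(t)$ is at most $2-(1-r(s-t))/2$. So, outside an event of probability $CT^de^{-(\beta+1)^2/2}\le Ce^{-\beta}$, all pairs with $|s-t|\le1$ and $j\delta\le1-r(s-t)<(j+1)\delta$ satisfy
$$
Z(s)+Z(t)\le(2-j\delta/2)(\beta+1)+C.
$$
There are at most $3\gamma$ values of $j$. For $1<|s-t|\le2R$ the standard deviation is at most $2-4c$, and these pairs are covered by $CT^{d(1+c)}$ products of cubes. With probability tending to $1$ they all satisfy $Z(s)+Z(t)\le(2-4c)(1+c)\beta+C\le(2-2c)\beta+C$. This gives \eqref{e:G1}. For $s-t\in U$ the standard deviation of $2Z(s)-Z(t)$ is at most $1+2\delta$, which gives \eqref{e:G2} in the same way.

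For \eqref{e:G3}, let $Z^0$ be the stationary centered Gaussian field on ${\mathbb Z}^d$ with variance $1$ and covariance $r^0(t)=(1-4c)\prod_i(1-|t_i|/CR)_+$ for $t\ne0$. Take $C$ so large that $r^0(t)\ge1-8c$ for $|t|\le R$. Then $r\le\rho(R)+(1-\rho(R))r^0$ on ${\mathbb Z}^d$. The number $N$ of lattice points of $D$ where $Z^0>\beta-1$ satisfies
$$
EN\ge\frac{e^\beta}{C\beta K^d}\to\infty,\qquad{\rm Var}\,N\le EN+CT^dR^de^{-(\beta-1)^2/(2-4c)}=EN+o(1).
$$
Thus $P(N\ge1)\to1$. By Slepian's inequality, $\max_DZ$ stochastically dominates $\sqrt{\rho(R)}\,W+\sqrt{1-\rho(R)}\max_{D\cap{\mathbb Z}^d}Z^0$, with $W$ an independent standard normal variable. This exceeds $\beta-3\Delta$ with probability tending to $1$, and \eqref{e:good} follows.

Call $s\in\Lambda$ {\it $L$-high} for $x$ if $x(s)\ge\beta-L\Delta$. For each fixed $L$, a function $x\in\cG(L)$ has two properties.

\smallskip
{\bf Property 1.} {\it If $s,t$ are $L$-high, then either $|s-t|>2R$ and $|r(s-t)|\le\delta$, or $|s-t|<1/4$ and $1-r(s-t)\le3L\delta/c$.}

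\smallskip
{\bf Property 2.} {\it There is $L'\ge L$, depending only on $L,d,r$, such that every $L$-high $s\in[-1,T+1]^d$ satisfies
$$
\int_{B(s,1/4)}e^{\gamma x(u)}\,du\ge e^\gamma e^{\gamma(\beta-L'\Delta)}.
$$
Hence the integral of $e^{\gamma x}$ over the points of $B(s,2)$ that are not $L'$-high is at most $4^de^{-\gamma}$ times the left side.}

\smallskip
Property 1 follows from \eqref{e:G1} and \eqref{e:c}. For Property 2, \eqref{e:G2} gives $x\ge\beta-3L\Delta$ on $s+U$. By Sudakov's inequality, a maximal subset of $[0,1]^d$ whose nonzero differences avoid $U$ has at most $e^{C/\delta}$ points. The corresponding translates of $U$ cover $[0,1]^d$, so $|U|\ge e^{-C\gamma}$. We may take $L'=3L+C+1$.

From now on $\cG=\cG(L_0+6)$, $L_1=L_0+7$, $L_2=L_1'$, and {\it high} means $(L_2+1)$-high. Write $M_x$ and $\tau_x$ for the maximum of $x$ over $D$ and its first location, and let $h_x(t)=M_x-x^*(t)$. For $x\in\cG$, the two properties show that the set $J_x$ of $L_2$-high points in $B(\tau_x,2)$ satisfies
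\begin{equation}\label{e:J}
J_x\subset B(\tau_x,1/4),\qquad\int_{J_x}w_x(t)\,dt\ge1-4^de^{-\gamma}.
\end{equation}

\medskip
{\bf Step 3.} {\it Points far below the maximum carry little mass.} In this step and the next, $X=Z+y$, where $y$ is a nonrandom continuous function with $|y|\le\Delta$ on $\Lambda$, and $A$ is a compact set with $A^+\subset D$. We claim that for $0\le a\le\beta$,
\begin{equation}\label{e:deep}
E\Bigl[\one_\cG(X)\int_{A\cap\{h_X\ge a\}}(1+w_X(t))\,e^{H(X^*(t))-H(M_X)}\,dt\Bigr]\le\frac C\theta e^{-\theta\beta a/4}.
\end{equation}
Let $N(a)$ be the number of unit lattice cubes that meet $A\cap\{h_X\le a\}$. We first show that
\begin{equation}\label{e:N}
E[\one_\cG(X)N(a)]\le C\exp(a\beta-a^2/2+C\Delta a),\quad0\le a\le\beta.
\end{equation}
On $\{X\in\cG\}$ a counted cube $q$ has $\max_{q^+}Z\ge\beta-a-C\Delta$. This has probability at most $\exp(-(\beta-a)^2/2+C\Delta\beta)$, which proves \eqref{e:N} for $a\ge c^2\beta$.

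Let $a<c^2\beta$, let $\Gamma\subset D$ be finite, and put $a_j=j/\beta$. For $s\in\Gamma$ and $1\le j\le a\beta+2$, let $\Omega_{s,j}$ be the set of $x$ with
$$
x(s)=\max_{\Gamma\cap B(s,R)}x,\qquad a_{j-1}\le\max_\Gamma x-x(s)<a_j,\qquad\max_\Gamma x\le\beta+L_1\Delta.
$$
Put $a'=a_j/(1-\delta)$. If $x\in\Omega_{s,j}$, then $s$ is the only maximizer of $x+a'r_s$ on $\Gamma$, because $r_s<1$ off $s$ and $r_s\le\delta$ off $B(s,R)$. The events $\{X-a'r_s\in\Omega_{s,j}\}$, $s\in\Gamma$, are therefore disjoint. By \eqref{e:CM},
$$
\sum_{s\in\Gamma}E\bigl[\one(X\in\Omega_{s,j})\,e^{-a'Z(s)-a'^2/2}\bigr]\le1.
$$
Since $Z(s)\le\beta-a_j+C\Delta$ when $X\in\Omega_{s,j}$, we get
$$
\sum_{s\in\Gamma}P(X\in\Omega_{s,j})\le\exp(a_j\beta-a_j^2/2+C\Delta a_j).
$$
These bounds grow with $j$ by factors of at least $e^{1/2}$, so their sum is bounded as in \eqref{e:N}.

Now let $\Gamma$ increase to a dense subset of $D$, and suppose $X\in\cG$. A counted cube is within $1/2$ of a point $s_0\in D$ with $X(s_0)\ge M_X-a$. Eventually a maximizer $s$ of $X$ on $\Gamma\cap B(s_0,2R)$ has $X(s)>M_X-a-1/\beta$. Then \eqref{e:G1} gives $1-r(s-s_0)\le2c+C\delta$, so $|s-s_0|<1/4$. Hence $X\in\Omega_{s,j}$ for some $j\le a\beta+2$. Each $s$ arises from at most $3^d$ cubes, and Fatou's lemma gives \eqref{e:N}.

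Finally, if $X\in\cG$ and $h_X(t)\ge u$ with $0\le u\le\beta$, then
$$
H(M_X)-H(X^*(t))\ge(1+\theta)(u\beta-u^2/2)-C\Delta u.
$$
By \eqref{e:N}, the points with $u\le\min(h_X,\beta)<u+1/\beta$ contribute to \eqref{e:deep} at most $C\exp(-\theta\beta u/2+C\Delta u)$. (If $u+1/\beta>\beta$, use the total number of cubes in place of \eqref{e:N}.) Since $\delta=\vep^2\theta$ and $n$ is large, this is at most $Ce^{-\theta\beta u/4}$. Summing over $u=a,a+1/\beta,\dots$ proves \eqref{e:deep}.

\medskip
{\bf Step 4.} {\it Lowering the highest peak.} For $p\in[0,1]$, let $\cF$ be the set of $x$ such that
\begin{equation}\label{e:F}
\xi_x(A\setminus B(t,2R))\ge p\,\xi_x(D^+)\quad\text{for all }t.
\end{equation}
We prove that
\begin{equation}\label{e:transfer}
P(\tau_X\in A^+)\ge p\,P(X\in\cF)-C\vep.
\end{equation}
Put $a_0=\vep/\Delta$. Then $a_0\le\Delta$, $a_0\delta=\vep/\beta$, $\theta\beta a_0=1/\vep$, and $\beta a_0\to\infty$.

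Let $x\in\cG(L_0+3)\cap\cF$, $t\in J_x$, $0\le a\le a_0$ and $x'=x-ar_t$. Then $x'\in\cG$ and $t$ is high for $x'$. We compare $\xi_{x'}$ and $\xi_x$ at a point $s\in D^+$. If $|s-t|>2R$, then $|x'-x|\le\vep/\beta$ on $B(s,1)$, so the two densities differ by a factor $e^{O(\vep)}$. If $|s-t|\le2R$ and $s$ is high for $x'$, then Property 1 gives
$$
w_{x'}(s)\le e^{\gamma a(1-r(s-t))}w_x(s)\le e^{C\vep}w_x(s).
$$
It also shows that $r_t>0$ at the maximizers of $x'$ on $B(s,1/2)$, so that $(x')^*(s)\le x^*(s)$. By \eqref{e:F}, there is therefore a constant $C_1$ such that $x'$ belongs to
$$
\cU=\bigl\{z\in\cG:\ \xi_z(A)\ge pe^{-C_1\vep}\,\xi_z(\{s\in D^+:s\text{ is high for }z\})\bigr\}.
$$

Let $\chi(x,t)=\one(x\in\cU,\ t\text{ is high for }x)$ and $\pi_x(t)=w_x(t)\one(|t-\tau_x|\le1/2)$. For Borel $F\subset D^+$ define
$$
I(F)=E\int_F\int_0^{a_0}\theta\beta e^{-\theta\beta a}\,\pi_X(t)\,\chi(X-ar_t,t)\,da\,dt.
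$$
We have $\int\pi_X\le1$. Together with the preceding paragraph, \eqref{e:good} and \eqref{e:J}, this gives
\begin{equation}\label{e:I}
I(A)\le P(\tau_X\in A^+),\qquad I(D^+)\ge P(X\in\cF)-C\vep.
\end{equation}
On the other hand, \eqref{e:CM} shows that $I(F)=E\int_F\chi(X,t)\,q_X(t)\,dt$, where
$$
q_x(t)=\int_0^{a_0}\theta\beta e^{-\theta\beta a}\,e^{-a(x(t)-y(t))-a^2/2}\,\pi_{x+ar_t}(t)\,da.
$$

We estimate $q_x(t)$ for $x\in\cG$ and a high $t\in D^+$. The second exponential is $e^{-\beta a+O(\vep)}$. Next,
$$
\frac{w_{x+ar_t}(t)}{w_x(t)}=\frac{\int_{B(t,1)}e^{\gamma x(s)}\,ds}{\int_{B(t,1)}e^{\gamma x(s)-\gamma a(1-r(s-t))}\,ds}=e^{O(\vep)}.
$$
Indeed, by Properties 1 and 2, all but a fraction $4^de^{-\gamma}$ of the numerator comes from points with $1-r(s-t)\le C\delta$, and $\gamma a\delta\le\vep$.

It remains to decide when $s=\tau_{x+ar_t}$ lies in $B(t,1/2)$. Both $s$ and $\tau_x$ are high for $x$, since $x(s)\ge M_x-2a$. If $|s-t|\le1/2$, then Property 1 gives
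$$
x^*(t)+a\ge M_x+ar(\tau_x-t)\ge M_x-a\delta,
$$
so $a\ge h_x(t)-\vep/\beta$. If $|s-t|>1/2$ and $t\in A$, we compare $s$ with a maximizer of $x$ on $B(t,1/2)\subset D$. Property 1 then gives
$$
M_x+a\delta\ge x^*(t)+a(1-C\delta),
$$
so $a\le h_x(t)+C\vep/\beta$.

For $0\le h_x(t)\le2a_0$ we have $H(M_x)-H(x^*(t))=(1+\theta)\beta h_x(t)+O(\vep)$. Integrating in $a$, we obtain
\begin{align}
q_x(t)&\le e^{C\vep}\,\theta\,w_x(t)\,e^{H(x^*(t))-H(M_x)},\label{e:qup}\\
q_x(t)&\ge e^{-C\vep}\,\theta\,w_x(t)\,e^{H(x^*(t))-H(M_x)}\quad\text{if }t\in A,\ h_x(t)\le a_0/2.\label{e:qlow}
\end{align}
The bound \eqref{e:qup} holds for every high $t\in D^+$: if $h_x(t)>2a_0$ its left side vanishes, and if $h_x(t)<0$ its last factor is at least $1$.

The lower bound omits two kinds of points of $A$: those with $h_x(t)>a_0/2$, and those with $h_x(t)\le a_0/2$ that are not high. In the second case $B(t,1/2)$ contains an $L_1$-high point, so $w_x(t)\le e^{-\gamma}$ by Property 2. We control the two kinds by \eqref{e:deep}, with $a=a_0/2$ and with $a=0$. This gives
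\begin{align*}
I(A)&\ge e^{-C\vep}\,\theta\,E\bigl[\one_\cU(X)\,e^{-H(M_X)}\xi_X(A)\bigr]-Ce^{-1/(8\vep)}-Ce^{-\gamma}\\
&\ge pe^{-C\vep}I(D^+)-C\vep,
\end{align*}
where the second line uses the definition of $\cU$ and \eqref{e:qup}. With \eqref{e:I}, this proves \eqref{e:transfer}.

\medskip
{\bf Step 5.} {\it Conclusion.} We return to $\BX=\BZ+\BY$. Let $D\subset(0,1)^d$ be a fixed union of disjoint windows $D_1,\dots,D_k$. Let $g$ be bounded, continuous and equal to a constant $g_i$ near $D_i$, and let $\mu$ be the probability measure on $D$ with density proportional to $e^g$. Write $\tilde\tau$ for the location of the supremum of $\tilde X=X+g(\cdot/T)/\beta$ over $TD$. Let $A$ be a finite union of closed cubes in the interior of $D$, and let $\eta>0$. We claim that for every large $n$, and then for all large $K$,
\begin{equation}\label{e:claim}
P\bigl(\tilde\tau\in(TA)^+\bigr)\ge\mu(A)-\eta,\qquad T\in[e^K,e^{2K}]\setminus\cE_{K,n}.
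\end{equation}

Chebyshev's inequality gives $P(\max_\Lambda|Y|>\Delta/2)\le C\vep^2$. Outside this event we may apply Steps 3 and 4 to $X$ and $\tilde X$, conditionally on $\BY$. First use the set $[1,T-1]^d$ in the role of the $D$ of Steps 2 and 3. By \eqref{e:J}, $\xi_X([0,T]^d)\ge e^{H(M_X)}/2$ on $\{X\in\cG\}$. So \eqref{e:deep} with $a=\vep\beta/2$ shows that, on the event $\{\max_\Lambda|Y|\le\Delta/2\}$,
$$
\frac{\xi_X\bigl((TD)^+\cap\{X^*<(1-\vep)\beta\}\bigr)}{\xi_X([0,T]^d)}\to0\quad\text{in probability}.
$$
On $(TD_i)^+$ the density of $\xi_{\tilde X}$ with respect to $\xi_X$ is $\exp(H(X^*+g_i/\beta)-H(X^*))$. On $\{X\in\cG\}$ it is bounded by a constant depending on $g$, and it equals $e^{g_i(1+O(\vep))}$ where $X^*\ge(1-\vep)\beta$. A ball of radius $2R$ meets at most $2^d$ cells, and $T\notin\cE_{K,n}$. Approximating $A$ and $D$ by unions of cells, we find that, with probability at least $1-C\vep$,
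$$
\inf_t\frac{\xi_{\tilde X}(TA\setminus B(t,2R))}{\xi_X([0,T]^d)}\ge\int_Ae^g-\eta_n,\qquad\frac{\xi_{\tilde X}((TD)^+)}{\xi_X([0,T]^d)}\le\int_De^g+\eta_n.
$$
Here $\eta_n\to0$ depends only on $A$, $D$, $g$ and $r$. Now \eqref{e:transfer}, for the sets $TA$ and $TD$, proves \eqref{e:claim}.

Any finite family of windows can be moved into $(0,1)^d$ by a translation and a division by an integer $\lambda$. This only replaces $T$ by $\lambda T$, so it suffices to treat windows in $(0,1)^d$.

We pass to densities by the monotonicity argument of \cite{ss2012}. Given $D'$ and $D$, choose finite unions of closed cubes $D_\pm\subset(0,1)^d$, with volumes as close to $|D|$ as we please, and $\kappa>0$, such that
$$
D'\subset D_-+v\subset D\subset D_++v\quad\text{for all }|v|\le\kappa.
$$
Let $\nu_\pm$ be the laws of $\tau(TD_\pm)/T$. For Borel $F\subset D'$, \eqref{e:mono} gives $\nu_+(F-v)\le P(\tau(TD)/T\in F)\le\nu_-(F-v)$. Averaging over $v$ shows that the density exists and that
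\begin{equation}\label{e:sandwich}
\frac{\nu_+(B(t,\kappa))}{(2\kappa)^d}\le f_{D,T}(t)\le\frac{\nu_-(B(t,\kappa))}{(2\kappa)^d}\quad\text{for a.e. }t\in D'.
\end{equation}
Apply \eqref{e:claim}, with $g=0$, to finitely many small disjoint cubes that nearly exhaust $D_\pm$. The resulting lower bounds add up to almost $1$, so they give upper bounds as well. The two sides of \eqref{e:sandwich} are then uniformly close to $1/|D_\pm|$. Hence, for a suitable $n$ and all large $K$,
$$
\esssup_{D'}\bigl|f_{D,T}-|D|^{-1}\bigr|\le\eta,\qquad T\in[e^K,e^{2K}]\setminus\cE_{K,n}.
$$
Part (a) follows by summing \eqref{e:flat2} over the large values of $K=2^{-j}\log T$, $j\ge1$, and using $K\rho(e^{cK})\le(2/c)\int_{cK/2}^{cK}\rho(e^u)\,du$.

By \eqref{e:flat2}, each of the countably many sets $\lambda^{-1}\bigcup_j\cE_{2^j,n}$ has logarithmic density zero. A union of sufficiently remote tails of these sets is a set $\cE$ of logarithmic density zero that contains each of them up to a bounded set. This proves (b).

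Finally, let $T\to\infty$ outside $\cE$. By \eqref{e:claim}, $\liminf P(\tilde\tau\in TD_i)\ge\mu(D_i)$ for each $i$. Therefore
$$
P(\tilde\tau\in TD_1)\to\frac{|D_1|e^{g_1}}{\sum_i|D_i|e^{g_i}}=P\Bigl(G_i-G_1+\log\frac{|D_i|}{|D_1|}\le g_1-g_i,\ i\ge2\Bigr).
$$
The event $\{\tilde\tau\in TD_1\}$ lies between the event $\{\beta(M(TD_i)-M(TD_1))<g_1-g_i,\ i\ge2\}$ and the same event with weak inequalities. The $g_i$ are arbitrary and the limit is continuous in them, so (c) follows.
\end{proof}

The following statement involves no exceptional set. It is immediate from part (b).

\begin{corollary}
Under Assumptions M and S, if $\tau(TD)/T$ converges in law as $T\to\infty$ for a window $D$, then the limit is uniform on $D$.
\end{corollary}

\section{Exceptional scales}\label{sec:sharp}

We now show that the exceptional set in Theorem \ref{t:main} is really there. Let $d=1$. Call $T\ge1$ {\it exceptional} if $P(\tau([0,T])/T\in I)\le1/20$ for some interval $I\subset[1/5,3/5]$ of length at least $1/10$. Let $e(T)$ be the logarithmic measure of the set of exceptional scales in $[1,T]$.

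For bounded $\BY$, the estimate \eqref{e:count} gives $e(T)=o(\log T)$ under Assumption M. If $r(t)=O((\log t)^{-\alpha})$, it gives
$$
e(T)=O\bigl((\log T)^{1-\alpha}+\sqrt{\log T}\bigr).
$$
The next theorem shows that the first bound is optimal, and that so is the second for $\alpha\le1/2$. For $\BY=0$ and $1/2<\alpha\le1$ our upper and lower bounds do not match.

\begin{theorem}\label{t:sharp}
In (a)--(c) let $\BY=0$.

(a) For every $0<\alpha\le1$ there is a smooth $\BZ$ with $r(t)=O((\log t)^{-\alpha})$ such that, for all large $T$, $e(T)$ is at least a positive multiple of $(\log T)^{1-\alpha}$ if $\alpha<1$, and of $\log\log T$ if $\alpha=1$.

(b) For every positive $\psi(T)=o(\log T)$ there is a smooth $\BZ$ satisfying Assumption M with $\limsup e(T)/\psi(T)=\infty$.

(c) There is a smooth ergodic $\BZ$ such that
$$
\liminf_{T\to\infty}\frac1{\log T}\int_1^TP\bigl(\tau([0,S])\in[S/3,2S/3]\bigr)\frac{dS}S=0.
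$$

(d) For every positive $\psi(T)=o(\sqrt{\log T})$ there are a smooth $\BZ$ with compactly supported covariance and a bounded $\BY$ with $\limsup e(T)/\psi(T)=\infty$.
\end{theorem}

\begin{proof}
Let $V_0,V_1,\dots$ be independent copies of a smooth centered stationary Gaussian process with variance $1$ and covariance supported in $[-1,1]$. Let $n_j\ge0$ be integers with $\sum n_j2^{-j}<\infty$. For a large constant $L$, choose $j_0$ so that $L^4\sum_{j\ge j_0}n_j2^{-j}\le1/2$. We construct a set ${\mathcal K}$ consisting of $n_j$ integers from each block $[2^j,2^{j+1})$, $j\ge j_0$, and put
\begin{equation}\label{e:series}
X(t)=V_0(t)+L^2\sum_{k\in{\mathcal K}}k^{-1/2}\,V_k\bigl(t/(L5^k)\bigr).
\end{equation}
Let $W_k$ be the sum of $V_0$ and the terms with index below $k$, and let $m_k(T)=E\max_{[0,T]}W_k$. For any choice of ${\mathcal K}$, the variances of $W_k$ and $W_k'$ are at most twice those of $V_0$ and $V_0'$. By the Borell--TIS inequality, $m_k(5^k)\le C_0\sqrt k$, with $C_0$ independent of $L$ and ${\mathcal K}$.

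We go through the integers $k$ in increasing order. We put $k$ into ${\mathcal K}$ if its block has not yet supplied $n_j$ elements and
\begin{equation}\label{e:select}
m_k(5^{k+1})-m_k(5^k)\le4C_0/\sqrt k.
\end{equation}
Jensen's inequality gives $m_{k+1}\ge m_k$. So the left sides of \eqref{e:select}, which are nonnegative, add up to at most $C_02^{(j+1)/2}$ over the $j$th block. Thus \eqref{e:select} fails for at most half of the block. Since $n_j\le2^{j-1}$, the block supplies $n_j$ elements.

Fix $k\in{\mathcal K}$. Put $S=5^k$ and $F(u)=\sqrt k\,(X-W_k)(Su)$. The variable $F'(0)$ is normal with variance at least $L^2{\rm Var}\,V_0'(0)$, while $E\max_{[0,5]}|F''|$ is bounded independently of $L$ and $k$. Suppose that $\tau([0,5S])\in[2S,3S]$. Compare this interval with $[4S,5S]$ if $F'(0)>0$, and with $[0,S]$ otherwise. This gives
$$
|F'(0)|\le25\max_{[0,5]}|F''|+\sqrt k\sum_{i\in\{0,4\}}\Bigl(\max_{[0,5S]}W_k-\max_{[iS,(i+1)S]}W_k\Bigr).
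$$
By \eqref{e:select}, the mean of the right side is bounded independently of $L$ and $k$. Comparing both sides with $\sqrt L$, we see that $P(\tau([0,5S])\in[2S,3S])\le C/\sqrt L$. Fix $L$ so that this is at most $1/20$. By \eqref{e:mono}, every $T\in[5S,10S]$ is exceptional. So each $k\in{\mathcal K}$ contributes its own interval of exceptional scales, of logarithmic measure $\log2$.

For large $t$, only terms with $k\ge(\log t)/2$ contribute to the covariance at $t$. After normalizing the variance we therefore have
$$
|r(t)|\le C\sum_{j:\,2^j\ge(\log t)/4}n_j2^{-j}.
$$
Taking $n_j=\lfloor2^{j(1-\alpha)}\rfloor$ proves (a). For (b) let $T_j=5^{2^{j+1}+1}$. Take $n_j=\lceil(2^j\psi(T_j))^{1/2}\rceil$ along a sufficiently sparse sequence of $j$, and $n_j=0$ otherwise.

For (d), take $\BZ=V_0$ and replace $V_k(t)$, $k\ge1$, by $\cos(t+\phi_k)$, with independent uniform phases $\phi_k$. If $\sum n_j2^{-j/2}<\infty$ and $j_0$ is large, the second term of \eqref{e:series} is a stationary process $\BY$ bounded by $1$. The argument above still applies, because $F'(0)$ has the independent summand $-L\sin\phi_k$, so that $P(|F'(0)|\le\sqrt L)\to0$ as $L\to\infty$. Now take $n_j=\lceil(2^{j/2}\psi(T_j))^{1/2}\rceil$ along a sparse sequence of $j$.

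It remains to prove (c). We choose rationals $\omega_0=1$ and $0<\omega_{n+1}\le\omega_n/3$. Let $\BZ_n$ have as its spectral measure the law of $\pm\omega_0\pm\dots\pm\omega_n$, with independent fair signs, and let $\BZ$ correspond to the infinite sum. The spectral measure of $\BZ$ has no atoms, so $\BZ$ is ergodic \citep{maruyama}. Each $\BZ_n$ is a nonconstant trigonometric polynomial with a nonrandom period $p_n$. With $\hat\BZ_n$ an independent copy of $\BZ_n$ and $\omega=\omega_{n+1}$, we may write, on bounded intervals,
$$
Z_{n+1}(t)=Z_n(t)\cos\omega t+\hat Z_n(t)\sin\omega t=Z_n(t)+\omega t\hat Z_n(t)+O(\omega^2).
$$
Fix $S>3p_n$ and let $\omega\to0$. Every limit point of maximizers of $Z_{n+1}$ on $[0,S]$ maximizes $t\hat Z_n(t)$ over the finite set of maximizers of $Z_n$. Almost surely $\hat Z_n\ne0$ on that set. By periodicity, such a limit point lies within $p_n$ of an endpoint, hence outside $[S/3,2S/3]$.

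For a process ${\bf W}$, let $A_{\bf W}(T)$ be the logarithmic average over $S\in[1,T]$ of the probability that some maximizer of $W$ on $[0,S]$ lies in $[S/3,2S/3]$. By the above and dominated convergence, we can choose first $T_n>n+1$ and then $\omega_{n+1}$ so that $A_{\BZ_{n+1}}(T_n)<1/(n+1)$. The events in question are closed in $C[0,S]$. For spectral measures supported in $[-2,2]$, weak convergence implies convergence in law in $C[0,S]$. By the portmanteau theorem and Fatou's lemma, $A_{\bf W}(T_n)$ is thus upper semicontinuous in the spectral measure. If at each stage we require all later frequencies to be small enough, then $A_{\BZ}(T_n)<1/(n+1)$ for every $n$. This proves (c).
\end{proof}

\end{document}
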